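\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\newcommand{\hh}{\hat h}
\newcommand{\ia}{\mathfrak a}
\newcommand{\ib}{\mathfrak b}
\newcommand{\ic}{\mathfrak c}
\newcommand{\ih}{\mathfrak h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}

\title{There is no non-regular Diophantine triple of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three distinct positive integers $a,b,c$ form a Diophantine triple if $ab+1$, $ac+1$ and $bc+1$ are squares. The elliptic curve $Y^2=(X+ab)(X+ac)(X+bc)$ induced by such a triple has rational points with $X=0$ and $X=1$. They are dependent if the triple is regular, that is, if $c=a+b+2\sqrt{ab+1}$. In general they are expected to be independent, and this has been verified for several parametric families. We prove that they are independent for every non-regular Diophantine triple. Hence all these triples induce curves of rank at least two.
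\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $a<b<c$ be positive integers. We say that $\{a,b,c\}$ is a \emph{Diophantine triple} if
$$
ab+1=r^2,\qquad ac+1=s^2,\qquad bc+1=t^2
$$
for some positive integers $r,s,t$. The oldest examples are due to Fermat and Euler and satisfy $c=a+b+2r$. Triples of this form are called \emph{regular}, or \emph{Euler triples}. The search for a fourth element leads to the elliptic curve $y^2=(ax+1)(bx+1)(cx+1)$, which is said to be \emph{induced} by the triple. We use the model
\begin{equation}\label{eq:E}
E:\quad Y^2=(X+ab)(X+ac)(X+bc),
\end{equation}
and we call the rank of $E(\QQ)$ the rank of the triple. Besides three points of order two, $E(\QQ)$ contains
$$
P=(0,abc)\qquad\text{and}\qquad S=(1,rst).
$$

In 2001, Dujella \cite{Dujella:2001} studied these curves for arbitrary Diophantine triples. He noted that $2P=-S$ for a regular triple, whereas in general $P$ and $S$ may be expected to be independent points of infinite order. We show that the regular triples are the only exceptions.

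\begin{theorem}\label{thm:main}
Let $\{a,b,c\}$ be a Diophantine triple which is not regular. Then the points $P$ and $S$ are linearly independent. In particular, $E(\QQ)$ has rank at least two.
\end{theorem}

The hypothesis cannot be dropped from the second statement either, since Fermat's triple $\{1,3,8\}$ has rank one (see \cite{Dujella-Pethoe:2000}). It also matters that $a,b,c$ are integers. For rational Diophantine triples the point $S$ can have order three, and this is the source of the rational sextuples in \cite{DKMS}.

The rank of a Diophantine triple is known to be positive (see \cite{Dujella:2001} and the account in \cite{Adzaga}). As far as we know, the lower bound two has been proved only for particular families. The results closest to Theorem~\ref{thm:main} are listed in Table~\ref{tbl:1}. They are obtained by $2$-descent and rely on the explicit form of the triples.

\begin{table}[ht]
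\begin{center}
\begin{tabular}{lcl}
\hline
\textbf{Authors} & \textbf{Year} & \textbf{Triples}\\ \hline
Dujella and Peth\H{o} \cite{Dujella-Pethoe:2000} & 2000 & $\{1,3,c\}$ with $c>8$\\
Najman \cite{Najman} & 2009 & $\{k-1,k+1,16k^3-4k\}$,\\
 & & $\{k-1,k+1,64k^5-48k^3+8k\}$\\
Miki\'c \cite{Mikic} & 2015 & $\{k-1,k+1,c\}$ with $c>4k$\\ \hline
\end{tabular}
\end{center}
\caption{Non-regular triples of rank at least two}\label{tbl:1}
\end{table}

Recent work has concentrated on regular triples. Ad\v{z}aga \cite{Adzaga} determined the torsion subgroup of their curves, and Dujella \cite{Dujella:Fib} found an additional rational point in a subfamily of the Fibonacci triples. For the general theory of the curves \eqref{eq:E} and their use in constructions of high rank, see the book \cite{Dujella:book}.

Our proof works with canonical heights, so it also gives the size of the regulator $\Reg(P,S)$, the determinant of the height pairing on $P$ and $S$.

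\begin{theorem}\label{thm:reg}
There are absolute constants $C_1,C_2>0$ such that
$$
C_1(\log c)^2\le \Reg(P,S)\le C_2(\log c)^2
$$
for every non-regular Diophantine triple $\{a,b,c\}$ with $a<b<c$.
\end{theorem}

\section{Outline of the proof}\label{sec:outline}

It is a standard method to prove independence by estimating local heights. The difficulty here is uniformity. The canonical height of a point is lowered by every prime at which the point reduces to a singular point, and for an arbitrary triple we have no formula from which these primes could be read off. Three arguments deal with this.

\begin{enumerate}
\item The integers $r,s,t$ are pairwise coprime for every Diophantine triple.
\item Consequently, the height of $S$ and the pairing of $P$ with $S$ are determined by the real place alone.
\item The primes that lower the height of $2P$ divide certain small numbers, which are built from the first two steps of the descent of the triple.
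\end{enumerate}

In Section~\ref{sec:aux} we recall the descent of He, Togb\'e and Ziegler \cite{HTZ}. It replaces a non-regular triple $\{a,b,c\}$ by a smaller triple $\{a,b,d\}$ and ends at a regular triple. The three pairwise greatest common divisors of $r,s,t$ are only permuted by this process, and (1) follows.

Section~\ref{sec:local} contains the estimates for local heights, and in Section~\ref{sec:heights} we add them up. With $L=\log(c/d)$ we obtain
$$
|\langle 2P,S\rangle|<L,\qquad \hh(S)>\frac32L+\log\frac{3d}{8},\qquad
\hh(2P)>\frac23L+\log\frac{0.9326\,T}{H}.
$$
Here $T=a^{5/6}b^{17/24}d^{13/8}$, and $H$ is a greatest common divisor which measures the singular reduction of $2P$. Thus the regulator is positive as soon as $H$ is somewhat smaller than $T$. We find multiples of $H$ in Section~\ref{sec:cong} and deduce the required inequality in Section~\ref{sec:bounds}. The constants are good enough to cover the smallest triples, so no computer search is needed. Section~\ref{sec:proof} concludes the proof.

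\section{Auxiliary results}\label{sec:aux}

To a Diophantine triple one attaches the integers
$$
d_{\pm}=d_{\pm}(a,b,c)=a+b+c+2abc\pm2rst .
$$
They are symmetric in $a,b,c$, and they are the two roots in $d$ of
\begin{equation}\label{eq:regular}
d^2-2(a+b+c+2abc)d+(c-a-b)^2-4r^2=0 .
\end{equation}
We need the following facts. The passage from $c$ to $d_-$ goes back to Jones \cite{Jones}. For the form given here, see also \cite[Lemmas 2.5 and 2.6]{DKS}.

\begin{lemma}[Lemma 2 and Propositions 1 and 2 of \cite{HTZ}]\label{lem:descent}
Let $\{a,b,c\}$ be a Diophantine triple with $a<b<c$, and put $d=d_-(a,b,c)$. The triple is regular if and only if $d=0$. Otherwise $\{a,b,d\}$ is a Diophantine triple, $c=d_+(a,b,d)$, and
$$
4abd<c<4abd+4\max\{b,d\}.
$$
\end{lemma}

The next lemma is elementary, but we do not know a reference for it.

\begin{lemma}\label{lem:coprime}
For every Diophantine triple the integers $r,s,t$ are pairwise coprime.
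\end{lemma}

\begin{proof}
We use induction on $c$. If the triple is regular, then $s=a+r$, $t=b+r$ and $s+t=c$. The three greatest common divisors are therefore $\gcd(r,a)$, $\gcd(r,b)$ and $\gcd(s,c)$, and each of them is $1$.

Suppose that the triple is not regular. Let $d=d_-(a,b,c)$, $x=\sqrt{ad+1}$ and $y=\sqrt{bd+1}$. From $c=a+b+d+2abd+2rxy$ we get
$$
s=rx+ay,\qquad t=bx+ry .
$$
As $r$ is coprime to $ab$, we have $\gcd(r,s)=\gcd(r,y)$ and $\gcd(r,t)=\gcd(r,x)$. The substitution $(x,y)\mapsto(s,t)$ has determinant $r^2-ab=1$, so $\gcd(s,t)=\gcd(x,y)$. Since $\max\{b,d\}<c$, the induction hypothesis applies to $\{a,b,d\}$ and shows that $r,x,y$ are pairwise coprime.
\end{proof}

From now on $\{a,b,c\}$ is a non-regular Diophantine triple with $a<b<c$, and
$$
d=d_-(a,b,c)\ge1,\qquad d_+=d_+(a,b,c),\qquad e=d_-(a,b,d)\ge0 .
$$

\begin{lemma}\label{lem:ineq}
We have
\begin{gather}
4abd<c<\tfrac{16}{3}\,abd,\label{eq:c}\\
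(c-a-b)^2>4abcd,\qquad d(d_++1)<c^2.\label{eq:W}
\end{gather}
The integer $K=c-a-b-4abd$ satisfies
\begin{equation}\label{eq:K}
0<K=a+b+2d-e .
\end{equation}
If $d<a$, then either $e=0$ and $b=a+d+2\sqrt{ad+1}$, or $e\ge1$ and
\begin{equation}\label{eq:b}
4ade<b<\tfrac{16}{3}\,ade .
\end{equation}
\end{lemma}

\begin{proof}
Both $ab$ and $ad$ are at least $3$, so \eqref{eq:c} follows from Lemma~\ref{lem:descent}. By \eqref{eq:regular} we have $dd_+=(c-a-b)^2-4r^2$. This gives \eqref{eq:W}, because $d_+>4abc$ and $d<c$. With $x,y$ as in the previous proof,
$$
c+e=2(a+b+d+2abd),\qquad c-e=4rxy>4abd,
$$
and \eqref{eq:K} follows. If $d<a$, then $b$ is the largest element of $\{a,b,d\}$. We obtain the last statement by applying Lemma~\ref{lem:descent} and \eqref{eq:c} to this triple.
\end{proof}

\section{Local heights}\label{sec:local}

Consider an elliptic curve $Y^2=f(X)$ over $\QQ$, where $f$ is a monic cubic, and let $\Delta$ be the discriminant of this equation. For a place $v$ of $\QQ$, let $\hat\lambda_v$ be the N\'eron function as normalized in \cite[Chapter VI]{Silverman:book}, and put
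$$
\lambda_v=2\hat\lambda_v+\tfrac16\log|\Delta|_v .
$$
We write $\log^+z=\log\max\{1,z\}$, and for a prime $p$ we put
$$
\mu_p(Q)=\log^+|X(Q)|_p-\lambda_p(Q).
$$
The following statements are due to N\'eron and Tate. Parts (i)--(iii) and the first half of (iv) are in \cite[Theorems VI.1.1, VI.2.1, VI.4.1 and Exercise 6.3]{Silverman:book}. The second half of (iv) follows from \cite[Theorem 4.1]{Silverman:1990}, since $|j|_p\le|\Delta|_p^{-1}$ for a $p$-integral equation.

\begin{theorem}\label{thm:NT}
\begin{enumerate}
\item[(i)] The function $\lambda_v$ is continuous away from the origin $O$, and $\lambda_v-\log|X|_v$ has a finite limit at $O$. The canonical height of a rational point $Q\ne O$ is $\hh(Q)=\sum_v\lambda_v(Q)$.
\item[(ii)] Whenever all terms are defined,
\begin{align*}
\lambda_v(2Q)&=4\lambda_v(Q)-2\log|2Y(Q)|_v,\\
\lambda_v(Q+Q')+\lambda_v(Q-Q')&=2\lambda_v(Q)+2\lambda_v(Q')-2\log|X(Q)-X(Q')|_v .
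\end{align*}
\item[(iii)] Under the substitution $X=u^2X'+\rho$, $Y=u^3Y'$ we have $\lambda_v=\lambda_v'+2\log|u|_v$.
\item[(iv)] Let $f$ have $p$-integral coefficients. Then $\mu_p(Q)=0$ if $Q$ reduces to a non-singular point modulo $p$. For every $Q$ we have $0\le\mu_p(Q)\le\frac14\ord_p(\Delta)\log p$.
\end{enumerate}
\end{theorem}

The equation need not be minimal in (iv). Our $\hh$ is twice the height used in \cite{Silverman:book}. The associated bilinear form is $\langle Q,Q'\rangle=\frac14\bigl(\hh(Q+Q')-\hh(Q-Q')\bigr)$, and
$$
\Reg(P,S)=\hh(P)\hh(S)-\langle P,S\rangle^2 .
$$

We return to the curve \eqref{eq:E}. Put
$$
M=a(c-b),\qquad N=b(c-a),\qquad \Pi=MN(N-M).
$$
Then $0<M<N$, $\Delta=16\Pi^2$ and
\begin{equation}\label{eq:Pi}
\Pi=abc(b-a)(c-a)(c-b)<ab^2c^3 .
\end{equation}
We begin with the real place, where we use the idea behind Tate's series for $\hat\lambda_\infty$.

\begin{lemma}\label{lem:real}
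If $Q\in E(\RR)$ and $X(Q)\ge-ab$, then
$$
\log\bigl(X(Q)+ab+\sqrt{MN}\bigr)\le\lambda_\infty(Q)\le\log\bigl(X(Q)+bc\bigr).
$$
\end{lemma}

\begin{proof}
Put $\xi=X+ab$, so that $Y^2=\xi(\xi+M)(\xi+N)$ and $\xi(2Q)=(\xi^2-MN)^2/(4Y^2)$. For $\theta>0$ the function $\varphi=\lambda_\infty-\log(\xi+\theta)$ extends continuously to the identity component of $E(\RR)$, which is a compact group. By Theorem~\ref{thm:NT}(ii),
$$
4\varphi(Q)-\varphi(2Q)=\log\frac{(\xi^2-MN)^2+4\theta\xi(\xi+M)(\xi+N)}{(\xi+\theta)^4}.
$$
For $\theta=\sqrt{MN}$ the numerator equals $(\xi+\theta)^4+4\theta(M+N-2\theta)\xi^2$, so the right side is nonnegative. Hence $4\min\varphi\ge\min\varphi$, that is, $\varphi\ge0$. For $\theta=N$ the numerator equals $(\xi^2+2N\xi+MN)^2\le(\xi+N)^4$, and in the same way $\varphi\le0$.
\end{proof}

The next lemma is a known property of $\mu_p$. We include a proof, since \eqref{eq:E} may fail to be minimal.

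\begin{lemma}\label{lem:coset}
Let $Q'\in E(\QQ_p)$ and $\mu_p(Q')=0$. Then $\mu_p(Q+Q')=\mu_p(Q)$ for all $Q\in E(\QQ_p)$, where $\mu_p(O)=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:NT}, the function $\mu_p$ is bounded and continuous on $E(\QQ_p)$. We may assume that $Q'\ne O$. Let $Q\ne O,\pm Q'$, and write $X=X(Q)$, $X'=X(Q')$ and $X_\pm=X(Q\pm Q')$. By the addition formulas, the coefficients of $(X-X')^2(Z-X_+)(Z-X_-)$, as a polynomial in $Z$, are integer polynomials of degree at most two in each of $X$ and $X'$. Gauss's lemma yields
$$
2\log|X-X'|_p+\log^+|X_+|_p+\log^+|X_-|_p\le2\log^+|X|_p+2\log^+|X'|_p .
$$
Comparing this with Theorem~\ref{thm:NT}(ii), we get
$$
\mu_p(Q+Q')+\mu_p(Q-Q')\le2\mu_p(Q).
$$
By continuity this holds for all $Q$. Thus $k\mapsto\mu_p(Q+kQ')$ is a bounded concave function on $\ZZ$, so it is constant.
\end{proof}

\begin{lemma}\label{lem:padic}
Let $Q\in E(\QQ)$. Suppose that the numbers $X(Q)+ab$, $X(Q)+ac$, $X(Q)+bc$ are, in some order, the squares of nonzero rationals $w_1,w_2,w_3$. Let $p$ be a prime, put $\nu_i=\ord_p(w_i)$, and assume that $\nu_1\le\nu_2\le\nu_3$. If $\nu_1=\nu_2$, then
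$$
\lambda_p(Q)=-(\nu_1+\nu_2)\log p .
$$
If $\nu_1<\nu_2$, then
$$
\lambda_p(Q)\ge-\Bigl(\nu_1+\nu_2+\tfrac18\ord_p(\Pi)+\tfrac34\bigl(\ord_p(2)-\nu_1\bigr)\Bigr)\log p .
$$
\end{lemma}

\begin{proof}
After a translation of $X$, the curve is
$$
Y^2=f(X)=(X+w_1^2)(X+w_2^2)(X+w_3^2)
$$
and $Q=(0,\pm w_1w_2w_3)$. Now divide each $w_i$ by $p^{\nu_1}$. This lowers $\ord_p(\Pi)$ by $6\nu_1$, and by Theorem~\ref{thm:NT}(iii) it raises both sides of either assertion by $2\nu_1\log p$. So we may assume that $\nu_1=0$.

If $\nu_2=0$, then $Q$ has non-singular reduction. Indeed, $f'(0)=w_1^2w_2^2+w_1^2w_3^2+w_2^2w_3^2$ is a unit if $\nu_3>0$ or $p=2$, and otherwise $2Y(Q)$ is a unit. Hence $\lambda_p(Q)=0$.

Let $\nu_2>0$. The duplication formula gives
$$
X(2Q)+w_1^2=\Bigl(\frac{\Theta}{2Y(Q)}\Bigr)^2,\qquad \Theta=w_1^2w_2^2+w_1^2w_3^2-w_2^2w_3^2 .
$$
Therefore
$$
4\lambda_p(Q)=\lambda_p(2Q)+2\log|2Y(Q)|_p=2\log\max\{|\Theta|_p,|2Y(Q)|_p\}-\mu_p(2Q).
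$$
If $\nu_3>\nu_2$, then $\ord_p(\Theta)=2\nu_2$. If $\nu_3=\nu_2$, then $\ord_p(2Y(Q))=2\nu_2+\ord_p(2)$. By Theorem~\ref{thm:NT}(iv) and $\Delta=16\Pi^2$, we have in both cases
$$
4\lambda_p(Q)\ge-\bigl(4\nu_2+3\ord_p(2)+\tfrac12\ord_p(\Pi)\bigr)\log p,
$$
as claimed.
\end{proof}

\section{The heights of $P$ and $S$}\label{sec:heights}

Put
$$
L=\log\frac cd,\qquad T=a^{5/6}\,b^{17/24}\,d^{13/8}.
$$

\begin{proposition}\label{pro:S}
We have $\hh(S)>\frac32L+\log\frac{3d}{8}$ and $|\langle 2P,S\rangle|<L$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:padic} to $S$ with $\{w_1,w_2,w_3\}=\{r,s,t\}$. By Lemma~\ref{lem:coprime} we have $\nu_1=\nu_2=0$ for every prime $p$. So $\lambda_p(S)=\mu_p(S)=0$, and $\hh(S)=\lambda_\infty(S)$. From Lemma~\ref{lem:real}, \eqref{eq:W} and \eqref{eq:c} we get
$$
\exp\bigl(2\hh(S)\bigr)>MN>ab(c-a-b)^2>4a^2b^2cd>\Bigl(\frac{3d}{8}\Bigr)^2\Bigl(\frac cd\Bigr)^3 .
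$$
This is the first inequality.

The addition formula shows that $X(P+S)=abcd$ and $X(P-S)=abcd_+$. These are integers, so Lemma~\ref{lem:coset} gives $\lambda_p(P+S)=-\mu_p(P)=\lambda_p(P-S)$ for all $p$. Hence
$$
-4\langle P,S\rangle=\lambda_\infty(P-S)-\lambda_\infty(P+S).
$$
By Lemma~\ref{lem:real},
\begin{align*}
\log(abcd)&<\lambda_\infty(P+S)\le\log\bigl(abc(d+1)\bigr),\\
\log(abcd_+)&<\lambda_\infty(P-S)\le\log\bigl(abc(d_++1)\bigr).
\end{align*}
Using $d+1\le d_+$ and \eqref{eq:W}, we conclude that
$$
0<-4\langle P,S\rangle<\log\frac{d_++1}{d}<2L,
$$
which gives the second inequality.
\end{proof}

To treat $2P$, we introduce
$$
w_a=\frac{b+c-a}{2},\qquad w_b=\frac{a+c-b}{2},\qquad w_c=\frac{a+b-c}{2}.
$$
These numbers are nonzero, and the tangent at $P$ gives
\begin{equation}\label{eq:2P}
X(2P)+bc=w_a^2,\qquad X(2P)+ac=w_b^2,\qquad X(2P)+ab=w_c^2 .
\end{equation}
Let $H$ be the greatest common divisor of $w_aw_b$, $w_aw_c$ and $w_bw_c$, that is, the positive generator of the additive group that they span. Note that $a+b+c\equiv d\pmod 2$. If $d$ is even, then $w_a,w_b,w_c$ and $H$ are integers. If $d$ is odd, then $2w_a$, $2w_b$, $2w_c$ and $4H$ are odd integers.

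\begin{proposition}\label{pro:P}
We have $\hh(2P)>\frac23L+\log(0.9326\,T/H)$.
\end{proposition}

\begin{proof}
By \eqref{eq:2P}, Lemma~\ref{lem:padic} applies to $2P$, and $\nu_1+\nu_2=\ord_p(H)$. We claim that for every prime $p$,
\begin{equation}\label{eq:local2P}
\lambda_p(2P)\ge-\bigl(\ord_p(H)+\tfrac18\ord_p(\Pi)\bigr)\log p .
\end{equation}
This is clear if $\nu_1=\nu_2$ or $\nu_1\ge\ord_p(2)$. If $p=2$ and $d$ is odd, then $\nu_1=\nu_2=-1$. So the only remaining possibility is that $p=2$, $w_1$ is an odd integer, and $w_2,w_3$ are even integers.

Suppose that this happens. The elements of the triple are $w_1+w_2$, $w_1+w_3$ and $w_2+w_3$. The first two are odd, and their product is one less than a square, so they are incongruent modulo $4$. Hence $w_2+w_3\equiv2\pmod4$. Then $(w_1+w_2)(w_2+w_3)+1\equiv3\pmod 4$, which is impossible for a square. This proves \eqref{eq:local2P}.

Lemma~\ref{lem:real} and \eqref{eq:W} give $\lambda_\infty(2P)>\log w_c^2>\log(abcd)$. We sum over all places and use \eqref{eq:Pi}:
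$$
\exp\bigl(\hh(2P)\bigr)>\frac{abcd}{H\,(ab^2c^3)^{1/8}}
=\Bigl(\frac cd\Bigr)^{2/3}\Bigl(\frac{abd}{c}\Bigr)^{1/24}\,\frac TH .
$$
By \eqref{eq:c}, the middle factor exceeds $(3/16)^{1/24}>0.9326$.
\end{proof}

\section{Congruences modulo $H$}\label{sec:cong}

The products that define $H$ have size about $c^2$, so they say little about $H$ itself. We now use $d$ and $e$ to find much smaller multiples of $H$. Put
$$
n=ad+1-\frac{d^2}{4},\qquad m=de+1-\frac{9d^2}{4}.
$$
We have $n\ne0$, since otherwise $(d-2a)^2=4(a^2+1)$. If $d\ge3$, then also $m\ne0$. Indeed, $d(9d-4e)=4$ would force $d=4$ and $4e=35$.

\begin{lemma}\label{lem:H}
The following inequalities hold.
\begin{enumerate}
\item[(i)] $H\le ab(b-a)$ and $H\le a|n|$.
\item[(ii)] $H\le\frac12K(b-a)$. If $d$ is odd, then $H\le\frac14K(b-a)$.
\item[(iii)] If $d\ge3$, then $H\le4|mn|$.
\item[(iv)] If $d=2$, then $H\le3(a+b)+4$.
\item[(v)] If $d=1$, then $H\le|e-\frac54|$.
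\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\ZZ$ if $d$ is even and $R=\ZZ[1/2]$ if $d$ is odd. In $R$ we consider the ideals
$$
\ia=(w_b,w_c),\quad \ib=(w_a,w_c),\quad \ic=(w_a,w_b),\quad \ih=(w_aw_b,w_aw_c,w_bw_c)=HR .
$$
Recall that $4H$ is an odd integer when $d$ is odd. So in both cases
\begin{equation}\label{eq:principle}
z\in\ih,\quad z\ne0,\quad 4z\in\ZZ\qquad\Longrightarrow\qquad H\le|z| .
\end{equation}
Fix a prime of $R$, and let $\nu_1\le\nu_2\le\nu_3$ be the orders of $w_a,w_b,w_c$ at this prime. The orders of $\ia,\ib,\ic$ are then a permutation of $\nu_1,\nu_1,\nu_2$, and the order of $\ih$ is $\nu_1+\nu_2$. It follows that
\begin{equation}\label{eq:ideals}
\ia\,(\ib\cap\ic)\subseteq\ih,\qquad (\ia\cap\ib)\,\ic\subseteq\ih,\qquad \ih\subseteq\ia\cap\ib\cap\ic .
\end{equation}

Put $\sigma=w_a+w_b+w_c=(a+b+c)/2$. Since $a=w_b+w_c$, $b=w_a+w_c$ and $c=w_a+w_b$, we have $a\in\ia$, $b\in\ib$, $b-a\in\ic$ and $abc\in\ih$. Equation \eqref{eq:regular} can be written as
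$$
w_aw_b+w_aw_c+w_bw_c+abcd+d\sigma+1=\frac{d^2}{4}.
$$
Moreover $ab=\sigma w_c+w_aw_b$. Therefore
\begin{equation}\label{eq:cong}
d\sigma+1\equiv\frac{d^2}{4}\pmod{\ih},\qquad ab\equiv\sigma w_c\pmod{\ih}.
\end{equation}

Modulo $\ib$, and also modulo $\ic$, we have $\sigma\equiv a$. Hence $n\in\ib\cap\ic$. Modulo $\ia$, and also modulo $\ib$, we have $w_c\equiv ab\equiv0$ and $a+b\equiv\sigma$. So $K/2=-w_c-2abd$ lies in $\ia\cap\ib$. By \eqref{eq:K} this implies $e\equiv\sigma+2d$ modulo $\ia\cap\ib$, and then \eqref{eq:cong} gives $m\in\ia\cap\ib$. By \eqref{eq:ideals}, the numbers
$$
ab(b-a),\qquad an,\qquad \tfrac12K(b-a),\qquad mn
$$
all belong to $\ih$. Now (i)--(iii) follow from \eqref{eq:principle}, where for odd $d$ we use that $2$ is a unit of $R$.

If $d=2$, then \eqref{eq:cong} shows that $2\sigma$ and $2ab$ lie in $\ih$. Hence so does $2\sigma-8ab=K+2(a+b)$. By \eqref{eq:K} this number is positive and at most $3(a+b)+4$, which proves (iv).

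If $d=1$, then $\sigma\equiv-3/4\pmod\ih$. Using $a+b=\sigma+w_c$, $c=\sigma-w_c$ and \eqref{eq:cong}, we find
$$
e=2(a+b)+2+4ab-c\equiv\sigma+2+(3+4\sigma)w_c\equiv\frac54\pmod\ih .
$$
This proves (v).
\end{proof}

\section{Upper bounds for $H$}\label{sec:bounds}

In this section and the next, all implied constants are absolute. Put
$$
\kappa_1=0.5,\qquad \kappa_2=0.81,\qquad \kappa_d=0.93\quad\text{for } d\ge3 .
$$

\begin{proposition}\label{pro:H}
We have $H/T<\kappa_d$ and $H/T\ll c^{-1/48}$.
\end{proposition}

\begin{proof}
If $d=1$, then $a,b\in\{3,8,15,\dots\}$. If $d=2$, then $a,b\in\{4,12,24,\dots\}$. Hence $d>a$ implies $d\ge3$, and the following six cases cover all possibilities. In each case we bound $H/T$ and record a bound for $c$ which comes from \eqref{eq:c} and \eqref{eq:b}. Together, the two bounds give $H/T\ll c^{-1/48}$.

\medskip
\noindent$\bullet$ \textbf{Case I:} $d>b$. Here $d\ge4$ and $c\ll d^3$. By Lemma~\ref{lem:H}(i) we have $H<ab^2$, so
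$$
\frac HT<\frac{a^{1/6}\,b^{31/24}}{d^{13/8}}<d^{-1/6}<0.8 .
$$

\medskip
\noindent$\bullet$ \textbf{Case II:} $a<d<b$. Here $c\ll b^3$. Since $0<ad+1\le d^2$, we have $|n|\le\frac34d^2$. Lemma~\ref{lem:H}(i) gives
$$
\frac HT\le\frac34\cdot\frac{a^{1/6}\,d^{3/8}}{b^{17/24}}<\frac34\,b^{-1/6}<0.75 .
$$

\medskip
\noindent$\bullet$ \textbf{Case III:} $3\le d<a$ and $e\ge1$. Here $c\ll(ade)^2$. We have $0<n<ad$ and $|m|\le\frac94d^2e$. Parts (i) and (iii) of Lemma~\ref{lem:H} give $H<a^2d$ and $H<9ad^3e$. The geometric mean of these bounds is $3a^{3/2}d^2e^{1/2}$. On the other hand, $b>4ade$ and $4^{17/24}>2.66$, so
\begin{equation}\label{eq:T}
T>2.66\,a^{37/24}\,d^{7/3}\,e^{17/24}.
\end{equation}
Therefore
$$
\frac HT<1.13\,a^{-1/24}\,d^{-1/3}\,e^{-5/24}<0.8 .
$$

\medskip
\noindent$\bullet$ \textbf{Case IV:} $3\le d<a$ and $e=0$. Now $b=a+d+2x$, where $x=\sqrt{ad+1}\ge d+1$. Thus
$$
b-a\le3x-1<3\sqrt{ad},\qquad b<4a,\qquad K=a+b+2d<2b,
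$$
and $c\ll a^2d$. Lemma~\ref{lem:H}(ii) gives $H<3b\sqrt{ad}$. Since $3\cdot4^{7/24}<4.5$, we get
$$
\frac HT<\frac{3\,b^{7/24}}{a^{1/3}\,d^{9/8}}<4.5\,a^{-1/24}\,d^{-9/8}<4.5\,d^{-7/6}.
$$
For $d\ge4$ this is less than $0.9$. For $d=3$ the same lemma allows us to halve the bound, and we obtain $H/T<0.63$.

\medskip
\noindent$\bullet$ \textbf{Case V:} $d=2$. Here $c\ll ab$ and $n=2a$. Parts (i) and (iv) of Lemma~\ref{lem:H} give $H\le2a^2$ and $H<6b$. Hence $H^3<72a^2b^2$ and
$$
\frac HT<1.35\,a^{-1/6}\,b^{-1/24}.
$$
If $a\ge12$, this is less than $1.35\cdot12^{-5/24}<0.81$. Otherwise $a=4$ and $b\ge12$. Then $H\le32$ and $T>56$, so $H/T<0.6$.

\medskip
\noindent$\bullet$ \textbf{Case VI:} $d=1$. If $e=0$, then Lemma~\ref{lem:H}(v) and $ab\ge24$ give
$$
\frac HT\le\frac54\,(ab)^{-17/24}<0.5,
$$
and $c\ll ab$. Let $e\ge1$, so that $c\ll(ae)^2$. Parts (i) and (v) of Lemma~\ref{lem:H} give $H\le a(a+\frac34)\le\frac54a^2$ and $H\le e$. Hence $H<1.12\,ae^{1/2}$. Inequality \eqref{eq:T} holds in this case too, and therefore
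$$
\frac HT<0.43\,(ae)^{-5/24}<0.5 .
$$

This exhausts all cases.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:reg}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
$$
\eta=\log\frac{0.9326}{\kappa_d}>0,\qquad \delta=\max\Bigl\{0,\log\frac{8}{3d}\Bigr\}.
$$
By \eqref{eq:c} we have $L>\log(4ab)$, so $\frac32L>\delta$. Propositions~\ref{pro:S}, \ref{pro:P} and~\ref{pro:H} give
\begin{align*}
4\Reg(P,S)&=\hh(2P)\hh(S)-\langle2P,S\rangle^2\\
&>\Bigl(\frac23L+\eta\Bigr)\Bigl(\frac32L-\delta\Bigr)-L^2
=\eta\Bigl(\frac32L-\delta\Bigr)-\frac23\,\delta L .
\end{align*}
If $d\ge3$, then $\delta=0$ and the right side is positive. If $d\le2$, then $ab\ge24$ and $L>4.5$. For $d=2$ we have $\eta>0.14$ and $\delta<0.29$, so the right side exceeds $0.016L-0.041>0$. For $d=1$ we have $\eta>0.6$ and $\delta<1$, so it exceeds $0.23L-0.6>0$.

Thus $\Reg(P,S)>0$. A non-trivial relation between $P$ and $S$ would make the matrix of the height pairing singular. Hence $P$ and $S$ are linearly independent.
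\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The points $P$ and $S$ are integral, so their local heights at all primes are at most $0$. By Lemma~\ref{lem:real}, both $\hh(P)$ and $\hh(S)$ are at most $\log(bc+1)\le2\log c$. This gives the upper bound.

By Propositions~\ref{pro:P} and~\ref{pro:H} we have
$$
\hh(2P)\ge\frac23L+\frac1{48}\log c-O(1).
$$
By Proposition~\ref{pro:S}, the height $\hh(S)$ exceeds both $\frac32L-1$ and $\log c-1$, and $|\langle2P,S\rangle|<L\le\log c$. It follows that
$$
4\Reg(P,S)\ge\frac1{48}(\log c)^2-O(\log c).
$$
This is the lower bound for large $c$. Only finitely many triples remain, and their regulators are positive by the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
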